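# Walrasian Equilibrium in Finite-Household Cities with Heterogeneous Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when competitive rents clear the land market of a monocentric city with finitely many households. In the linear city of Berliant and Fujita (1992), an equilibrium exists for arbitrary preferences and incomes, with no ranking of households, convexity of preferences, or normality of land. This proves their conjecture on different utility functions without its hypothesis. The land market is equivalent to an assignment market for ranks in the spatial order, which yields a household-optimal equilibrium and a group strategy-proof way to select it. Under a mild condition on where trips start, a common linear commuting cost is also necessary for existence at all preferences. With a common utility function and normal land, an equilibrium exists in the plane as well, for arbitrary incomes. These results allow any measurable parcel when commuting is measured from its outer edge. When commuting is measured from the centroid, as in Fujishima (2026), heterogeneous households may have no equilibrium. Finally, we prove both welfare theorems.

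## 1 Introduction

The monocentric model explains who lives where in a city and what they pay for land. It is usually written with a continuum of households (Fujita, 1989), which cannot all hold parcels of positive area (Berliant, 1985). The finite model of Alonso (1964) avoids this difficulty but is not convex. A household chooses both a place and an amount of land, and the average of two lots is not a lot. Standard existence theorems therefore do not apply.

The benchmark existence theorem is due to Berliant and Fujita (1992, hereafter BF). It assumes that the city is a line, that lots are intervals, and that households differ only in income. Fujishima (2026) allows measurable parcels and heterogeneous households, and leaves existence open. The finite model has thus lacked an existence theorem for households with different tastes and, to our knowledge, for a two-dimensional city.

We first show that in the linear city with a common commuting cost per mile, **an equilibrium exists whatever the preferences and incomes** (Theorem 1). When a household enlarges its lot, it pushes every household behind it outward. The social marginal cost of its land therefore depends only on how many households live farther out. Ranks in the spatial order then behave like indivisible objects, even though lot sizes are endogenous. Equilibrium utilities are exactly those of an assignment market for ranks, and a supporting rent is an explicit step function of the prices of ranks (Proposition 2).

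We next leave the line. If commuting cost is concave in the area enclosed, as it is in the plane, an equilibrium exists for a common utility function with normal land and any distribution of income (Theorem 2).

We then show that Theorem 1 cannot be enlarged. Under a mild condition on where trips start, existence for all preferences holds *if and only if* all households have the same linear commuting cost (Theorem 3). It also fails when households may fragment their land and commute from its centroid (Theorem 4). All of these results rest on one criterion: an equilibrium exists exactly when, at some utility levels, a developer who may copy and omit households does best by housing each of them once.

Section 2 sets out the model and this criterion. Section 3 proves existence, Section 4 nonexistence, and Section 5 the welfare theorems. Section 6 concludes. The Appendix proves an auxiliary lemma.

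### 1.1 Relation to Berliant and Fujita (1992) and Fujishima (2026)

BF conjecture that their results extend to different utility functions when income and bid-rent steepness order the households in the same way (see Fujishima, 2026, Section 1.1). Theorems 1 and 5 give existence and both welfare theorems in their model with no condition on the order. Demand curves for land may cross any number of times.

Fujishima (2026) shows that, with measurable parcels and centroid commuting, equilibrium parcels are intervals and equilibria are efficient. That paper constructs rents that deter small deviations, and asks about global existence, heterogeneous households, and the selection of rents. With centroid commuting on intervals, Theorem 1 gives existence and Corollary 1 gives a selection. Both extend to all measurable parcels if the trip starts at the outer edge. Theorem 4 shows that they do not extend if it starts at the centroid. That theorem concerns heterogeneous households, and we make no claim about identical households in that market.

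### 1.2 Related Literature

Work on the finite model has studied the core (Berliant and ten Raa, 2007) and the relation to the continuum model (Asami, Fujita and Smith, 1991; Berliant, 2026). Berliant and Dunz (2004) develop general equilibrium with measurable parcels without a monocentric structure. Two-dimensional existence results such as that of Carlier and Ekeland (2007) use a continuum of agents.

Our developer solves a finite version of the problem of Herbert and Stevens (1960), with utility levels adjusted as in Wheaton (1974). The link between equilibrium and the integrality of a relaxed problem is due, for indivisible goods, to Bikhchandani and Mamer (1997). Assignment markets go back to Shapley and Shubik (1971) and, with income effects, to Kaneko (1983), Quinzii (1984), Gale (1984), and Demange and Gale (1985). In those markets the objects are given. Here they are ranks, and their prices must be converted into an additive rent on land.

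Two devices come from machine scheduling. Weighting jobs by their rank from the end turns sequencing into assignment (Horn, 1973), also when job lengths can be chosen (Vickson, 1980). Dealing jobs to machines in order of length minimizes total completion time (Conway, Maxwell and Miller, 1967). Devanur et al. (2015) study equilibrium prices of time when job lengths are fixed.

## 2 The Finite-Household City

### 2.1 Environment and Preferences

Land is a subset of Euclidean space. The *position* $x$ of a point is the area of the land closer to the central business district (CBD). We assume that the land with position at most $a$ has area $a$, for every $a\ge0$. The *lot* $[a,b]$ is the land with positions between $a$ and $b$. On the half-line, $x$ is the distance $r$ and lots are intervals. In the plane, $x$ is proportional to $r^2$ and lots are rings. Landlords are absentee, and vacant land earns the agricultural rent $p_A>0$.

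There are $N\geq 2$ households. Household $i$ has income $w_i>0$ and utility $U_i(z,s)$ from numeraire $z$ and land area $s$. A trip from position $x$ costs it $T_i(x)$.

**Assumption 1.** $U_i:\mathbb R_+^2\to\mathbb R_+$ is continuous, zero on the axes, and strictly increasing in each argument in the interior. For $s>0$, $U_i(z,s)\to\infty$ as $z\to\infty$.

**Assumption 2.** $T_i$ is continuous, concave, strictly increasing, and unbounded, with $T_i(0)=0$.

Both assumptions are maintained throughout. The first covers the preferences of Fujishima (2026, Assumptions 1 and 2) after exponentiation. It gives, for $s,u>0$, a unique $Z_i(s,u)$ with $U_i(Z_i(s,u),s)=u$, and $Z_i$ is continuous. The second holds for a cost proportional to distance, both on the line and in the plane.

We consider three markets, which differ in the admissible parcels $A$ and their commuting cost $c_i(A)$.

1. In the **lot market**, parcels are lots. For a fixed probability measure $\nu$ on $[0,1]$, the lot $[a,a+s]$ has commuting cost
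$$c_i(a,s):=\int T_i(a+\theta s)\,\nu(d\theta).$$
BF commute from the front of the lot, so $\nu$ is the point mass at $0$. Uniform $\nu$ gives the expected cost from a random point of the lot.
2. In the **outer-edge market**, every bounded measurable set is a parcel. Its commuting cost is $T_i(e(A))$, where $e(A)$ is the essential supremum of position on $A$. Here we let $\nu$ be the point mass at $1$.
3. In the **centroid market** of Fujishima (2026), land is the half-line and $T_i(x)=t_ix$. Every bounded measurable set is a parcel, and its commuting cost is $t_i$ times its centroid. Each household has mass one.

*Unless stated otherwise, every result applies to both the lot market and the outer-edge market.* In both, $c_i(A)=c_i(e(A)-|A|,|A|)$. The function $c_i(a,s)$ is continuous, concave, strictly increasing in $a$, and nondecreasing in $s$. It satisfies
$$
c_i(a,s)\ge T_i(a),\qquad c_i(0,\varepsilon)\le T_i(\varepsilon),\qquad c_i(a+\varepsilon,s)-c_i(a,s)\le T_i(\varepsilon). \tag{1}
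$$

**Definition 1 (Walrasian equilibrium).** An equilibrium consists of a rent $p\ge p_A$, integrable on every lot, and an allocation $(z_i,A_i)_{i=1}^N$ with parcels disjoint up to null sets, such that:

(i) $(z_i,A_i)$ maximizes $U_i(z,|A|)$ subject to $z+\int_Ap+c_i(A)\le w_i$;

(ii) $p=p_A$ almost everywhere on vacant land.

Equilibrium utilities $u_i$ are positive, because a small lot at the CBD is affordable. Since utility increases in $z$, condition (i) is equivalent to
$$
\int_A(p-p_A)\ \ge\ w_i-Z_i(|A|,u_i)-c_i(A)-p_A|A| \tag{2}
$$
for every parcel of positive area, with equality at $A_i$.

### 2.2 Plans and Supporting Prices

Fix utility levels $u\gg0$. Household $i$'s bid for the lot $[a,a+s]$, net of agricultural rent, is
$$h_i(a,s):=w_i-Z_i(s,u_i)-c_i(a,s)-p_As .$$

A *plan* is a finite, possibly empty, list of entries $P=((i_1,s_1),\dots,(i_n,s_n))$ with $s_k>0$. It gives the lot $[x_{k-1},x_k]$ to a copy of household $i_k$, where $x_k=s_1+\dots+s_k$ and $x_0=0$. A household may appear any number of times. The plan has area $\ell(P)=x_n$ and surplus
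$$\mathcal S(P,u):=\sum_{k=1}^n h_{i_k}(x_{k-1},s_k).$$
A plan is *optimal at $u$* if it maximizes surplus among all plans. It is *complete* if each household appears exactly once. A complete plan defines an allocation, with $z_{i_k}=Z_{i_k}(s_k,u_{i_k})$.

Given disjoint parcels of positive area, one for each household, list them by increasing outer edge $e_1\le\dots\le e_N$. We call the resulting complete plan their *compression*. The first $k$ parcels lie in $[0,e_k]$, so $e_k\ge x_k$. Compression therefore raises no commuting cost. If it lowers none, then $e_k=x_k$ for all $k$, and the parcels are the lots of the plan up to null sets.

**Proposition 1 (Equilibria are optimal complete plans).** *An allocation with utilities $u\gg0$ is an equilibrium allocation if and only if, up to null sets, it is the allocation of a complete plan that is optimal at $u$. It is then supported by a bounded rent that is nonincreasing in position.*

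*Proof.* Take an equilibrium and let $R=\int(p-p_A)$. Summing (2) over the lots of any plan $P$ gives $\mathcal S(P,u)\le R$. Summing the equalities in (2) over the equilibrium parcels shows that their compression has surplus at least $R$, and strictly more unless it coincides with the allocation. Hence it coincides with the allocation and is optimal.

Conversely, let $P^*$ be complete and optimal, with surplus $W$ and boundaries $x_0,\dots,x_N$. Define
$$
F(x):=\sup\bigl\{\mathbb E\,\mathcal S(P,u):\ P\text{ a finitely supported random plan},\ \mathbb E\,\ell(P)\le x\bigr\}.
$$
The function $F$ is concave and nondecreasing, with $0\le F\le W$. By Assumption 1 there is $\sigma>0$ such that $Z_i(s,u_i)>w_i$ for all $i$ and $s<\sigma$. Hence $h_i(a,s)\le Ks$ with $K=\max_i w_i/\sigma$. It follows that $F(x)\le Kx$, so $F(0)=0$ and $F$ is Lipschitz.

Take a random plan with expected area at most $a$, and append the entry $(i,s)$ to each realization. The expected area is then at most $a+s$. Since $c_i(\cdot,s)$ is concave and increasing, Jensen's inequality shows that expected surplus changes by at least $h_i(a,s)$. Therefore
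$$
F(a+s)-F(a)\ge h_i(a,s)\qquad\text{for all } i,\ a\ge0,\ s>0. \tag{3}
$$

Summing (3) over the lots of $P^*$ gives $F(x_N)\ge W$. Since $F\le W$, (3) is an equality on each of these lots, and $F$ is constant beyond $x_N$. Let $p=p_A+F'$. This rent is bounded and nonincreasing, and it equals $p_A$ on vacant land. It satisfies (2) for lots, with equality at the assigned lots.

Finally, a measurable set of area $s$ and outer edge $e$ costs at least as much in rent as the lot $[e-s,e]$, because $p$ is nonincreasing. In the outer-edge market the two have the same commuting cost. Hence (2) holds there as well. ∎

In particular, equilibrium parcels in the outer-edge market are never fragmented.

### 2.3 Adjusting the Utility Levels

A family of $M\ge1$ plans, with repetition allowed, is *balanced* if each household appears in it exactly $M$ times in total. The next lemma shows that utility levels can always be chosen to clear the market on average.

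**Lemma 1 (Balanced optimal plans).** *There are $u\gg0$ and a balanced family of plans, each of which is optimal at $u$.*

*Proof.* Choose $\varepsilon>0$ with
$$p_A\varepsilon+(N+1)\max_jT_j(\varepsilon)<\min_i w_i/2 .$$
Let $\underline u_i=U_i(w_i/2,\varepsilon)$, choose $\bar u_i>U_i(w_i,w_i/p_A)$, and put $\mathcal U=\prod_i[\underline u_i,\bar u_i]$.

Deleting an entry with a negative bid strictly raises surplus, since later lots move inward. An entry $(i,s)$ that starts at $a$ and has a nonnegative bid satisfies
$$U_i(w_i,s)\ge u_i,\qquad s\le w_i/p_A,\qquad T_i(a)\le w_i. \tag{4}$$
Uniformly on $\mathcal U$, these inequalities bound $s$ away from zero and infinity and bound $a$. They therefore bound the number of entries. Thus optimal plans exist and lie in a fixed compact set, on which $\mathcal S$ is jointly continuous.

Let $D(u)\subset\mathbb Z_+^N$ be the set of vectors that count the appearances of each household in a plan optimal at $u$. The correspondence $D$ is upper hemicontinuous, with nonempty values in a fixed finite set $\mathcal D$. Apply Kakutani's theorem on $\mathcal U\times\operatorname{conv}\mathcal D$ to
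$$
(u,n)\ \mapsto\ \Bigl(\arg\max_{u'\in\mathcal U}\ u'\cdot(n-\mathbf 1)\Bigr)\times\operatorname{conv}D(u).
$$
We obtain $u$ and $n\in\operatorname{conv}D(u)$ such that $n_i>1$ implies $u_i=\bar u_i$, and $n_i<1$ implies $u_i=\underline u_i$.

If $u_i=\bar u_i$, then (4) cannot hold, so $n_i=0$. Hence $n\le\mathbf 1$, and some optimal plan has at most $N$ entries. If $u_i=\underline u_i$, insert $(i,\varepsilon)$ at the front of this plan. By (1), surplus rises by at least
$$w_i/2-p_A\varepsilon-(N+1)\max_jT_j(\varepsilon)>0,$$
a contradiction. Hence $n=\mathbf 1$.

Because $D(u)$ consists of integer vectors, $\mathbf 1$ is a convex combination of them with rational weights. Clearing denominators gives the family. ∎

It remains to turn a balanced family into complete plans without losing surplus.

## 3 Heterogeneous Households

### 3.1 Arbitrary Preferences in the Linear City

Suppose that $T_i(x)=tx$ for all $i$, and let $\bar\theta$ be the mean of $\nu$. The *rank* of the $k$th entry in a plan with $n$ entries is $\rho=n-k+1$, so the outermost entry has rank one. Define
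$$\pi_\rho:=p_A+(\rho-1+\bar\theta)\,t>0.$$
The area of an entry of rank $\rho$ enters the commute of each of the $\rho-1$ entries behind it, and enters its own commute with weight $\bar\theta$. Hence
$$
\mathcal S(P,u)=\sum_{k=1}^n\bigl\{w_{i_k}-Z_{i_k}(s_k,u_{i_k})-\pi_{n-k+1}\,s_k\bigr\}. \tag{5}
$$

**Lemma 2 (Regrouping by rank).** *Let $T_i(x)=tx$ for all $i$. For any $u\gg0$ and any balanced family of $M$ plans, there are $M$ complete plans with at least the same total surplus.*

*Proof.* Label each of the $MN$ entries with its rank. No label is used more than $M$ times. If some label $\rho\le N$ is used fewer than $M$ times, then some entry has a label above $N$. Relabel that entry $\rho$, which raises its term in (5). After finitely many steps, each label $1,\dots,N$ is used exactly $M$ times.

Regard each entry as an edge joining its household to its label. The resulting bipartite multigraph is $M$-regular, so by König's theorem it splits into $M$ perfect matchings. Listing a matching in decreasing order of label gives a complete plan. By (5), its surplus is the sum of the terms of its edges. ∎

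**Theorem 1 (Existence for arbitrary preferences).** *If $T_i(x)=tx$ for all $i$, an equilibrium exists for every profile of preferences and incomes.*

*Proof.* Apply Lemma 2 to the family of Lemma 1. The resulting complete plans have an average surplus of at least the maximum, so each is optimal. Proposition 1 gives an equilibrium. ∎

### 3.2 The Level and Selection of Rents

We now describe all equilibrium utilities in the linear city. Let
$$V_i(\pi,y):=\max\{U_i(z,s):z+\pi s\le y\}\quad\text{for }y\ge0,$$
and let $V_i(\pi,y):=y$ for $y<0$. As a function of $y$, $V_i$ is continuous, strictly increasing, and onto $\mathbb R$.

The *rank market* is an assignment market whose objects are the ranks $1,\dots,N$. Buying rank $\rho$ for a fee $q_\rho\ge0$ gives household $i$ utility $V_i(\pi_\rho,w_i-q_\rho)$. Buying nothing gives $V_i(\pi_{N+1},w_i)$. In an equilibrium of this market, each household takes a best option, no rank is sold twice, and unsold ranks have zero fee. Every rank is then sold, since a free rank is strictly better than nothing.

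**Proposition 2 (Equivalence with the rank market).** *Let $T_i(x)=tx$ for all $i$. The land market and the rank market have the same equilibrium utility vectors. Given an equilibrium of the rank market, arrange households by rank and give each an optimal bundle at its marginal price $\pi_\rho$ and income $w_i-q_\rho$. This allocation is supported by the rent*
$$
p(x)=p_A+t\cdot\#\{\rho\le N:\ q_\rho>tx\}. \tag{6}
$$
*Every equilibrium allocation of the land market arises in this way.*

*Proof.* For $u\gg0$, let $Q_i(\pi):=w_i-\min_{s>0}\{Z_i(s,u_i)+\pi s\}$. The minimum is attained, because $Z_i(s,u_i)\to\infty$ as $s\to0$. The number $Q_i(\pi)$ is the unique fee at which $V_i(\pi,w_i-Q_i(\pi))=u_i$, and it is strictly decreasing in $\pi$.

Put $\hat q_\rho=\max_iQ_i(\pi_\rho)$. By (5), the best plan with $n$ entries has surplus $\hat q_1+\dots+\hat q_n$. A complete plan is therefore optimal if and only if three conditions hold:

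- the household of rank $\rho$ has $Q_i(\pi_\rho)=\hat q_\rho$;
- its lot size attains the minimum defining $Q_i(\pi_\rho)$;
- $\hat q_N\ge0\ge\hat q_{N+1}$.

These say that the ranks, with fees $q_\rho=\hat q_\rho$, form an equilibrium of the rank market with utilities $u$, and that bundles are chosen optimally. Proposition 1 gives the equivalence.

To verify (6), set $q_{N+1}=0$. Since fees decrease with rank,
$$
F(x):=\int_0^x(p-p_A)=\sum_{\rho\le N}\min\{tx,q_\rho\}=\min_{0\le k\le N}\Bigl\{ktx+\sum_{\rho>k}q_\rho\Bigr\}.
$$
Let $k$ attain the minimum at $a+s$. Since $F(a)\le(k+1)ta+\sum_{\rho>k+1}q_\rho$,
$$F(a+s)-F(a)\ge kts-ta+q_{k+1}\ge h_i(a,s),$$
where the last step uses $w_i-Z_i(s,u_i)\le q_{k+1}+\pi_{k+1}s$. Thus (3) holds. Also $F(0)=0$ and $F\le\sum_\rho q_\rho=W$, so the argument following (3) applies. ∎

Demange and Gale (1985) study assignment markets in which each buyer has a reservation utility, and its utility from each object is a continuous, strictly decreasing function of the price with range $\mathbb R$. They prove that equilibrium utility vectors form a complete lattice. They also prove that, when the buyer-optimal equilibrium is selected, no coalition of buyers can make all its members strictly better off by misreporting preferences. The rank market satisfies their hypotheses.

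**Corollary 1 (Selection).** *Let $T_i(x)=tx$ for all $i$, with incomes known. Equilibrium utility vectors form a complete lattice, so some equilibrium is weakly preferred by every household to every other. A mechanism that selects such an equilibrium for the reported utility functions is group strategy-proof.*

*Proof.* The first statement follows from Proposition 2. For the second, a report of $U_i$ induces a report in the rank market, and the mechanism selects a buyer-optimal equilibrium of that market. A household assigned rank $\rho$ receives a bundle with $z+\pi_\rho s=w_i-q_\rho$. Its true utility is therefore at most its true value of $V_i(\pi_\rho,w_i-q_\rho)$. A profitable joint misreport would thus be profitable in the rank market. ∎

**Example 1 (Different budget shares).** Let $N=2$, $t=1$, and $p_A=\bar\theta=1/2$, so that $\pi_\rho=\rho$. Let $U_i=z^{1-\eta_i}s^{\eta_i}$ with $0<\eta_i<1$. If the inner rank is free, household $i$ will pay up to $g_i=w_i(1-2^{-\eta_i})$ for the outer rank. Suppose that $g_1\le g_2$. In the household-optimal equilibrium, household 1 lives inside on a lot of size $\eta_1w_1/2$, and household 2 lives outside on a lot of size $\eta_2(w_2-g_1)$. The rent is $3/2$ up to position $g_1$ and $1/2$ beyond it. Neither income nor the budget share alone determines the order.

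### 3.3 Cities in the Plane

When $T_i$ is not linear, (5) fails and we need a different regrouping. We say that households are *ranked at $u$* if they can be numbered so that, for each $i<N$, both
$$Z_i(\cdot,u_i)-Z_{i+1}(\cdot,u_{i+1})\qquad\text{and}\qquad T_i-T_{i+1}$$
are nondecreasing. Households later in the list then value extra land weakly more and distance weakly less.

**Lemma 3 (Regrouping by lot size).** *Suppose that households are ranked at $u$. For any balanced family of $M$ plans, there are $M$ complete plans with at least the same total surplus.*

*Proof.* Let $\sigma_1\le\dots\le\sigma_{MN}$ be the lot sizes of all entries, and let $i(l)=\lceil l/M\rceil$. Deal the entries $(i(l),\sigma_l)$, for $l=1,\dots,MN$, to $M$ new plans in rotation. Each new plan is complete. Total income and total area are unchanged.

If $i<j$ and a copy of $i$ has a larger lot than a copy of $j$, exchanging their sizes does not raise the sum of the $Z$ terms. The sorted matching therefore minimizes this sum, and it remains to compare commuting costs.

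Fix $\theta\in[0,1]$, and call $a+\theta s$ the origin of the lot $[a,a+s]$. Let $y_1\le\dots\le y_{MN}$ be the origins in the old plans, and let $\tilde y_l$ be the origin of the $l$th new entry. By the same exchange argument, the old cost of trips from these origins is at least $\sum_lT_{i(l)}(y_l)$. We claim that
$$
\sum_{l\le k}\tilde y_l\le\sum_{l\le k}y_l\qquad\text{for every }k. \tag{7}
$$

Origins strictly increase along a plan, so the $k$ old entries with the lowest origins form an initial segment of each old plan. Their origins sum to $\sum(\theta+j)s$, where $s$ is the size of an entry and $j$ is the number of later entries in its segment. Each value of $j$ occurs at most $M$ times. This sum is smallest when the $k$ smallest sizes are used, the largest $M$ of them have $j=0$, the next $M$ have $j=1$, and so on. It is therefore at least
$$\sum_{l\le k}\bigl(\theta+\lfloor(k-l)/M\rfloor\bigr)\sigma_l=\sum_{l\le k}\tilde y_l,$$
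which proves (7).

If $y_l=0$, then $\tilde y_l=0$ by (7), and we drop such indices. For the others, let $g_l$ be the right derivative of $T_{i(l)}$ at $y_l$. By concavity and the ranking, $g_l$ is finite, nonnegative, and nonincreasing in $l$. With $g_{MN+1}=0$, concavity and summation by parts give
$$
\sum_l\bigl\{T_{i(l)}(y_l)-T_{i(l)}(\tilde y_l)\bigr\}\ge\sum_lg_l(y_l-\tilde y_l)=\sum_k(g_k-g_{k+1})\sum_{l\le k}(y_l-\tilde y_l)\ge0 .
$$
Integrating with respect to $\nu$ shows that total commuting cost does not rise. ∎

Land is *normal* for a utility function if $Z(\cdot,u)-Z(\cdot,u')$ is nondecreasing whenever $u\le u'$. For smooth preferences, this says that the marginal rate of substitution at a given lot size is nondecreasing in utility.

**Theorem 2 (Existence with concave commuting costs).** *Suppose that households have a common utility function for which land is normal, that $w_1\le\dots\le w_N$, and that each $T_i-T_{i+1}$ is nondecreasing. Then an equilibrium exists. In particular, one exists in the plane for arbitrary incomes when all households pay the same cost per mile.*

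*Proof.* Take $u$ and the family from Lemma 1. Suppose that $u_i>u_{i+1}$. Since $w_i\le w_{i+1}$ and $T_i\ge T_{i+1}$, household $i+1$ strictly outbids household $i$ on every lot. Then $i$ appears in no optimal plan, contrary to balance. Hence $u_1\le\dots\le u_N$, and by normality households are ranked at $u$. Lemma 3 yields an optimal complete plan, and Proposition 1 yields an equilibrium. ∎

For identical households the same argument makes all $u_i$ equal, so normality is not needed.

**Remark 1 (Resident landlords).** Let household $i$ also receive a share $\omega_i\ge0$ of the differential rent $R=\int(p-p_A)$, where $0<\sum_i\omega_i\le1$. Theorem 1 still holds, and so does Theorem 2 with a common $T$.

To see this, put $Y=\sum_iw_i$, fix $j$ with $\omega_j>0$, and choose $\bar R$ with $\omega_j\bar R>2Y+T_j(2Y/p_A)$. In Lemma 1, add a coordinate $R\in[0,\bar R]$, use incomes $w_i+\omega_iR$, and map $R$ to the smaller of $\bar R$ and the maximal surplus $W$. Compute $\bar u_i$ from the largest incomes. The proof is otherwise unchanged. With a common $T$ and a common normal utility function, households are ranked at every $u$. In either theorem we therefore obtain an equilibrium whose differential rent is $W$.

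If $R=\bar R$, then $W\ge\bar R$, and summing budgets gives $\sum_i(z_i+p_A|A_i|)\le Y$. Household $j$ could then rent the vacant lot $[Y/p_A,2Y/p_A]$ and consume more than $Y$, which is a strict improvement. Hence $R<\bar R$, and so $R=W$.

## 4 The Limits of Existence

Call $v:(0,\infty)\to\mathbb R$ *regular* if it is smooth and bounded above, with $v'>0$, $v''<0$, and $v(0+)=-\infty$. Fix a smooth, concave, increasing $\varphi$ with $\varphi(0+)=-\infty$ and $\varphi(z)=z$ for $z\ge1$. Our counterexamples use
$$U_i(z,s)=\exp\{\varphi(z)+v_i(s)\} \tag{8}$$
with $v_i$ regular. These preferences satisfy Assumption 1. They are smooth and strictly quasi-concave in the interior, and quasilinear for $z\ge1$.

Define the net cost of a parcel by $\gamma_i(A):=p_A|A|+c_i(A)-v_i(|A|)$. Let $C^*$ be the infimum of $\gamma_1(A_1)+\gamma_2(A_2)$ over disjoint parcels of positive area. A *double cover* consists of two parcels for household 1 and two for household 2, each a finite union of lots, such that almost no point lies in more than two of them. The following lemma is proved in the Appendix.

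**Lemma 4 (Cheap double covers preclude equilibrium).** *In any of the three markets, let $v_1$ and $v_2$ be regular, and suppose that some double cover has total net cost below $2C^*$. Then there are regular $v_3,\dots,v_N$ such that the economy (8) has no equilibrium whenever all incomes are sufficiently large.*

### 4.1 Unequal or Nonlinear Commuting Costs

**Theorem 3 (Characterization of universal existence).** *Suppose that $\nu(\{0\})=0$ or that every $T_i$ is linear. An equilibrium exists for every profile of preferences and incomes if and only if there is $t>0$ with $T_i(x)=tx$ for all $i$. Otherwise, existence fails for some preferences of the form (8).*

The hypothesis on $\nu$ always holds in the outer-edge market.

*Proof.* Sufficiency is Theorem 1. Suppose that the $T_i$ are not one linear function. Write $T_i'$ for the right derivative and $\tau_i$ for its limit at infinity. There are distinct households, say 1 and 2, with $T_1'(0)>\tau_2$. Otherwise we would have
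$$T_i'(0)\le\tau_j\le T_j'(0)\le\tau_i\le T_i'(0)\qquad\text{for all }i\ne j,$$
and the $T_i$ would be one linear function.

*Step 1: four lot sizes.* Let $\Delta_i(y,s):=c_i(y,s)-c_i(0,s)$. By compression, the least total commuting cost when households 1 and 2 hold areas $s$ and $s'$ is
$$C(s,s')=c_1(0,s)+c_2(0,s')+\min\{\Delta_2(s,s'),\Delta_1(s',s)\}.$$
This is the smaller of the costs of the two orders, so it is continuous, concave, and nondecreasing on $\mathbb R_+^2$.

Choose $a'>0$ with $T_1'(2a')>\tau_2$. Next choose $b\in(0,a')$ with $\Delta_1(b,a')<\Delta_2(a',b)$. This is possible because the two sides tend to $0$ and $T_2(a')$ as $b\to0$. By concavity, $\Delta_1(b,a')\ge bT_1'(2a')>\tau_2b$.

As $b'\to\infty$, we have $\Delta_2(b,b')\to\tau_2b$, by dominated convergence if $\nu(\{0\})=0$ and trivially if $T_2$ is linear. Also $\Delta_1(b',a')\to\infty$, while $\Delta_2(a',b')\le T_2(a')$. We can therefore choose $b'>a'$ with
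$$\Delta_2(b,b')<\Delta_1(b,a'),\qquad \Delta_2(a',b')<\Delta_1(b',a').$$

For $a\ge0$, let $\Lambda:=c_1(0,a)+c_1(a,a')+c_2(0,b)+c_2(b,b')$. At $a=0$,
$$
\begin{aligned}
C(a,b)+C(a',b')-\Lambda&=\Delta_2(a',b')-\Delta_2(b,b')>0,\\
C(a,b')+C(a',b)-\Lambda&=\Delta_1(b,a')-\Delta_2(b,b')>0.
\end{aligned}\tag{9}
$$
Fix $a\in(0,b)$ small enough that both left-hand sides remain positive.

*Step 2: preferences.* Define $\kappa_1$ and $\kappa_2$ by
$$\kappa_1+\kappa_2+C(a,b)=C(a',b'),\qquad \kappa_1+C(a,b')=\kappa_2+C(a',b). \tag{10}$$
Adding and subtracting these equations shows that $\kappa_1,\kappa_2\ge0$, because $C$ is nondecreasing. By (9), each of the four sides in (10) exceeds $(\kappa_1+\kappa_2+\Lambda)/2$. Set
$$v_1(a)=p_Aa-\kappa_1,\qquad v_1(a')=p_Aa',\qquad v_2(b)=p_Ab-\kappa_2,\qquad v_2(b')=p_Ab'.$$
Extend each $v_i$ to $\mathbb R$ by making it affine between its two sizes, constant above the larger, and affine with a large slope $L$ below the smaller. It is then concave and nondecreasing.

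For these functions, $C^*$ is the infimum of
$$p_A(s+s')-v_1(s)-v_2(s')+C(s,s').$$
This expression increases in $s$ beyond $a'$ and in $s'$ beyond $b'$. It is concave on each of the four rectangles into which $a$ and $b$ divide $[0,a']\times[0,b']$, so it is minimized at a vertex. For large $L$, that vertex has no zero coordinate. Hence $C^*$ is one of the four sides in (10).

The lots of the plans $((1,a),(1,a'))$ and $((2,b),(2,b'))$ form a double cover. Its net cost is $\kappa_1+\kappa_2+\Lambda<2C^*$.

*Step 3: smoothing.* Convolve $v_i$ with a symmetric mollifier of radius $\delta$ and subtract $\delta/s$. The result is regular. It lies below $v_i$ by concavity, so $C^*$ does not fall. It converges to $v_i$ at the four sizes as $\delta\to0$, so the strict inequality survives for small $\delta$. Lemma 4 applies. ∎

Thus any difference in the value of commuting time can destroy equilibrium. In the plane, some restriction on tastes, such as the one in Theorem 2, is unavoidable.

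### 4.2 Fragmentation under Centroid Commuting

**Theorem 4 (Nonexistence in the centroid market).** *Fix $N\geq2$, $p_A>0$, and a common $t>0$. Let $v_1(s)=-\alpha/s$ and $v_2(s)=-\beta/(2s^2)$. For a nonempty open set of $(\alpha,\beta)$, there are regular $v_3,\dots,v_N$ such that the centroid market has no equilibrium whenever all incomes are sufficiently large.*

*Proof.* For disjoint sets $A$ and $A'$ of areas $s\le s'$, the sum of the centroids is
$$\Bigl(\frac1s-\frac1{s'}\Bigr)\int_Ar\,dr+\frac1{s'}\int_{A\cup A'}r\,dr .$$
It is minimized by $A=[0,s]$ and $A'=[s,s+s']$. Hence $C^*$ can be computed from complete plans, with $\pi_1=p_A+t/2$ and $\pi_2=p_A+3t/2$. Writing $m_i(\pi)=\min_s\{\pi s-v_i(s)\}$, we get
$$C^*=\min\{m_1(\pi_2)+m_2(\pi_1),\ m_2(\pi_2)+m_1(\pi_1)\}.$$

The derivatives of $m_1$ and $m_2$ are the demands $d_1(\pi)=(\alpha/\pi)^{1/2}$ and $d_2(\pi)=(\beta/\pi)^{1/3}$. Choose $\alpha$ and $\beta$ so that $\int_{\pi_1}^{\pi_2}d_1=\int_{\pi_1}^{\pi_2}d_2$. Both orders then cost $C^*$. Put
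$$a=d_1(\pi_2),\qquad a'=d_1(\pi_1),\qquad b=d_2(\pi_2),\qquad b'=d_2(\pi_1).$$
Since $d_2/d_1$ is strictly increasing and the integrals agree, $a<b<b'$.

The two efficient allocations give household 1 the parcels $[0,a]$ and $[b,b+a']$, and household 2 the parcels $[0,b]$ and $[a,a+b']$. Their total net cost is $2C^*$. Let $\varepsilon=(b-a)/2$. Replace the second parcel of household 1 by $[b-\varepsilon,\,b+a'-\varepsilon]$, and the second parcel of household 2 by
$$[a,\,b-\varepsilon]\cup[b,\,a+b'+\varepsilon].$$

Areas are unchanged, and the four parcels form a double cover. Household 1's centroid falls by $\varepsilon$. Household 2 moves a piece of area $\varepsilon$ outward by $b'-\varepsilon$, so its centroid rises by $\varepsilon-\varepsilon^2/b'$. The total net cost is therefore $2C^*-t\varepsilon^2/b'<2C^*$.

Both the cost of this cover and $C^*$ are continuous in $(\alpha,\beta)$, so the strict inequality holds on an open set. Lemma 4 applies. ∎

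By Theorem 1, these same economies have equilibria when households are confined to intervals and commute from their centroids. They also have equilibria when households may hold any measurable set and commute from its outer edge. Existence is lost only when fragmentation and averaging are combined.

## 5 Welfare

We return to the lot and outer-edge markets. Following Fujita (1989) and Fujishima (2026), the resource cost of an allocation is
$$\sum_i\{z_i+c_i(A_i)+p_A|A_i|\}.$$
An allocation is *efficient for $u\gg0$* if it minimizes this cost among allocations that give each household at least $u_i$. Part (i) below is the counterpart of Theorem 3 in Fujishima (2026).

**Theorem 5 (Welfare theorems).**

*(i) Every equilibrium allocation is efficient for its utility vector.*

*(ii) Let $u\gg0$, and suppose that $T_i(x)=tx$ for all $i$ or that households are ranked at $u$. Then an allocation efficient for $u$ exists, and every such allocation is an equilibrium allocation for some positive incomes.*

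*Proof.* The surplus of a complete plan equals $\sum_iw_i$ minus its resource cost. By compression, the allocations efficient for $u$ are exactly those of the complete plans with the largest surplus among complete plans. Part (i) then follows from Proposition 1.

For (ii), repeat the proof of Lemma 1 with $u$ fixed and incomes $w_i\in[0,\bar w_i]$ as the variables, where
$$\bar w_i>Z_i(1,u_i)+p_A+(N+1)\max_jT_j(1).$$
The bounds (4) again give compactness. Let the first component of the Kakutani map maximize $w'\cdot(\mathbf 1-n)$.

At a fixed point, $n_i>1$ implies $w_i=0$. All bids of $i$ are then negative, so $n_i=0$. Hence $n\le\mathbf 1$. If $n_i<1$, then $w_i=\bar w_i$, and inserting $(i,1)$ at the front of an optimal plan with at most $N$ entries raises surplus. Hence $n=\mathbf 1$, all incomes are positive, and there is a balanced family of optimal plans.

By Lemma 2 or Lemma 3, some complete plan is optimal at these incomes. Every complete plan of least resource cost is then optimal, and Proposition 1 supports it. ∎

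## 6 Conclusion

The finite linear city has an equilibrium for arbitrary tastes and incomes, because the market for land reduces to an assignment market for ranks. The same reduction gives the supporting rent in closed form and selects among the equilibria. In the plane, existence holds for the standard case of a common utility function and unequal incomes. Unequal or nonlinear commuting costs, and fragmentation under centroid commuting, can each destroy existence when tastes are unrestricted.

Three questions remain. First, Theorem 3 does not cover nonlinear costs when trips start at the very front of the lot with positive probability. Second, we have not characterized which heterogeneous economies have an equilibrium in the centroid market. Third, equilibrium parcels in the plane are rings, because the shape of a parcel is costless. A theory of compact lots would need a cost of shape, and location could then no longer be summarized by one coordinate.

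## Appendix: Proof of Lemma 4

*Additional households.* For $j\ge3$, let $v_j(s)=-\delta^2/s$. Then $\gamma_j>0$, so every allocation for the $N$ households has net cost at least $C^*$.

Shift the four parcels of the double cover outward by $(N-2)\delta$. Give each $j\ge3$ two copies of its own lot of area $\delta$ in the vacated space. The added cost tends to zero with $\delta$. For small $\delta$, we thus have parcels $A_i'$ and $A_i''$ for every household that cover almost no point more than twice and satisfy
$$\sum_i\{\gamma_i(A_i')+\gamma_i(A_i'')\}<2C^*. \tag{11}$$

*Equilibria are in the quasilinear region.* Suppose that an equilibrium exists. A household with $|A_i|>1$ could keep only the innermost unit of its land. This would save at least $p_A(|A_i|-1)$ in rent and would not raise its commuting cost. Since $\varphi'\ge1$, optimality requires
$$p_A(|A_i|-1)\le\sup v_i-v_i(1).$$
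All parcel areas are therefore bounded by a constant $\bar s$ that does not depend on incomes.

The lot $[0,X]$ with $X=N\bar s+N+1$ then contains a vacant admissible parcel of unit area. In the lot market, this is because its vacant land has area at least $N+1$ and consists of at most $N+1$ lots. That parcel rents for $p_A$, so for large incomes
$$\log u_i\ge\varphi\bigl(w_i-p_A-T_i(X)\bigr)+v_i(1).$$
For sufficiently large incomes, it follows that $\log u_i-\sup v_i\ge1$. Hence $Z_i(s,u_i)=\log u_i-v_i(s)$ for every $s>0$.

*The contradiction.* Condition (2), which holds in all three markets, now reads
$$\int_A(p-p_A)+\gamma_i(A)\ge w_i-\log u_i,$$
with equality at $A_i$. Let $R=\int(p-p_A)$, and sum this inequality over the parcels $A_i'$ and $A_i''$. Since $p\ge p_A$ and almost no point is covered more than twice,
$$
2R+\sum_i\{\gamma_i(A_i')+\gamma_i(A_i'')\}\ \ge\ 2\sum_i(w_i-\log u_i)\ =\ 2R+2\sum_i\gamma_i(A_i)\ \ge\ 2R+2C^*.
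$$
This contradicts (11). ∎
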